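\documentclass[pra,showpacs,showkeys,onecolumn]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{times}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\diag}{\mathrm{diag}}
\begin{document}
\title{\Large Optimal ancilla-free one-to-many phase-covariant telecloning of qudits via minimally entangled states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We treat ancilla-free $1\rightarrow M$ phase-covariant telecloning for every dimension $d$ and every number $M$ of receivers. We obtain the optimal single-copy fidelity in closed form, reach it deterministically, and find all the shared states with which our protocol does so. No other protocol, even one acting on many inputs, can use less entanglement than the least entangled of these states. We evaluate this minimum exactly for $M\equiv0,1,2\pmod d$ and whenever $M-1$ is farther than an absolute constant from the multiples of $d$. In the other cases we determine it to within $\min\{0.3,O(1/d)\}$ ebit. For two receivers it is strictly below the entanglement of the known scheme in every dimension, and for qubits it is $0.811$ ebit.
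\end{abstract}

\pacs{03.67.-a, 03.65.Ud}
\keywords{Ancilla-free telecloning, phase-covariant cloning, qudit, entanglement cost}
\maketitle

The no-cloning theorem \cite{WZ} rules out perfect copies of an unknown quantum state, but approximate copies are allowed \cite{BH}, and prior knowledge of the state improves them \cite{review}. In phase-covariant cloning the input is known to have the form
\begin{equation}
|\psi_\theta\rangle=\frac1{\sqrt d}\sum_{j=0}^{d-1}e^{i\theta_j}|j\rangle .
\end{equation}
The best fidelity of each of $M$ clones has been found for qubits and qutrits \cite{DM}, for $M=2$ \cite{Fan}, and for $M\equiv1\pmod d$ \cite{BDM}. Recently, Herasymenko \emph{et al.} \cite{HLVG} optimized the global fidelity for all $d$ and all numbers of copies. The two figures of merit lead in general to different machines \cite{DM}. We use the single-copy fidelity, which is what each of several separated users sees.

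Telecloning \cite{Bruss,Murao} delivers the clones to distant receivers by means of a shared entangled state, called the quantum channel, and local operations and classical communication (LOCC). Its main cost is the entanglement between the sender and the receivers. Murao \emph{et al.} \cite{Murao} bounded this cost for schemes that implement one prescribed cloning transformation. One may instead prescribe only the fidelity and ask for the cheapest scheme.

Ancilla-free (economical) schemes use no output particles other than the clones. Economical optimal phase-covariant cloners exist for qubits \cite{NG,Kay} and for $M\equiv1\pmod d$ \cite{BDM}, and economical $1\rightarrow M$ telecloning is known for qubits \cite{WY09}. Durt \emph{et al.} \cite{Durt} excluded such cloners for $M=2$ and $d>2$, assuming a description of a certain eigenspace that they checked numerically for $d\le7$. Wang and Yang \cite{WY} showed that ancilla-free $1\rightarrow2$ \emph{telecloning} nevertheless reaches the optimal fidelity, through a nonmaximally entangled state. Their work does not treat more receivers or decide how much entanglement is necessary.

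In this letter, we address both questions. For all $d,M\ge2$ we find the optimal fidelity, Eq.~(\ref{Fopt}), and attain it without ancilla. We show that the protocol requires a nonmaximally entangled channel exactly when $d\ge3$ and $M\equiv0,2\pmod d$. We then prove that its least entangled optimal channel is optimal among all LOCC protocols, Eq.~(\ref{converse}), and evaluate that entanglement in statements (A)--(C) below. Throughout,
\begin{equation}
M-1=qd+r,\qquad 0\le r<d,\qquad \mu=\min\{r,d-r\}.
\end{equation}
Entropies are in nats, except for numerical values quoted in ebits.

We begin by recalling the scheme of Ref.~\cite{WY}. Alice's particle $A$ and the two receivers share
\begin{equation}\label{WYstate}
|\Psi_{WY}\rangle\propto\sqrt{1+\delta}\,|0\rangle|00\rangle+\sum_{j\ne0}|j\rangle\frac{|j0\rangle+|0j\rangle}{\sqrt2},
\qquad \delta=\frac{2(d-2)}{d+2+\sqrt{d^2+4d-4}} .
\end{equation}
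A Bell measurement and local corrections give both clones the fidelity $(d+2+\sqrt{d^2+4d-4})/(4d)$ of Ref.~\cite{Fan}. This state carries $1$ ebit for $d=2$ and $1.578$ ebits for $d=3$.

Our protocol for $M$ receivers $B=B_1\cdots B_M$ adds one randomization to that scheme. The channel is an $(M+1)$-qudit pure state, which we write as $|\Psi\rangle=\sum_j|j\rangle_A\otimes K|j\rangle$. Alice draws a diagonal matrix $V$ of independent uniform signs. She measures the input and $A$ in the Bell basis $(U_{lk}\otimes I)|\Phi\rangle$, where
\begin{equation}
|\Phi\rangle=\frac1{\sqrt d}\sum_j|jj\rangle,\qquad U_{lk}=\sum_je^{2\pi ijk/d}|j\oplus l\rangle\langle j|\,V ,
\end{equation}
$0\le l,k<d$, and $\oplus$ is addition modulo $d$. She announces $U=U_{lk}$, and each receiver applies $U$ to his qudit. The Kraus operator of this outcome is $d^{-1/2}U^{\otimes M}KU^\dagger$. The normalized Choi state of the protocol is therefore the uniform average
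\begin{equation}\label{twirl}
J=\mathbb E_U\,(\bar U\otimes U^{\otimes M})|\Psi\rangle\langle\Psi|(\bar U\otimes U^{\otimes M})^\dagger .
\end{equation}

For any cloning machine with Choi state $J$, with or without ancillas, the fidelity averaged over the phases and the clones is $\tr(RJ)$, where
\begin{equation}
R=\frac dM\sum_{i=1}^M\int d\theta\,|\bar\psi_\theta\rangle\langle\bar\psi_\theta|_A\otimes|\psi_\theta\rangle\langle\psi_\theta|_{B_i}=\frac1d\Big(I+\frac HM\Big),\qquad
H=\sum_{i=1}^M\sum_{j\ne k}|j\rangle\langle k|_A\otimes|j\rangle\langle k|_{B_i}.
\end{equation}
Here $d\theta$ is the uniform probability measure. The largest eigenvalue of $R$ thus bounds the fidelity \cite{Fiurasek}. Since $R$ commutes with $\bar U\otimes U^{\otimes M}$, our protocol has mean fidelity $\langle\Psi|R|\Psi\rangle$. It meets the bound if and only if $|\Psi\rangle$ belongs to the top eigenspace $\mathcal V$ of $H$. We find $\mathcal V$ by a positivity argument of the kind used for universal cloning in Ref.~\cite{Kay}, where teleportation into a top eigenvector is also discussed.

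The operator $H$ conserves $m=(\text{occupation vector of }B)-e_j$, where $j$ is the letter held by $A$ and $e_j$ is the corresponding unit vector. It vanishes on sectors where $m$ has a negative entry. On any other sector it is the adjacency matrix of a graph. A move in this graph changes Alice's letter $j$, together with one letter $j$ of $B$, into some $k\neq j$. One move sets Alice's letter at will, and two moves exchange a letter $j$ of $B$ with any different letter of $B$. These exchanges generate all rearrangements, so the graph is connected. By the Perron--Frobenius theorem, a positive eigenvector is the unique top eigenvector of its sector.

Let $|m+e_j\rangle$ be the normalized symmetric state of $B$ with the indicated occupations. The span of the vectors $|j\rangle|m+e_j\rangle$ is invariant. On it $H$ has zero diagonal and off-diagonal entries $\sqrt{(m_j+1)(m_k+1)}$. Hence there is a positive eigenvector, with amplitudes $x_j$ and eigenvalue $\lambda>0$ given by
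\begin{equation}\label{secular}
x_j\propto\frac{\sqrt{m_j+1}}{\lambda+m_j+1},\qquad \sum_j\frac{m_j+1}{\lambda+m_j+1}=1 .
\end{equation}
The sum decreases with $\lambda$ and is strictly concave in $m$, while $\sum_jm_j=M-1$. So $\lambda$ is largest precisely when the $m_j$ differ by at most one. (These balanced occupations also occur in Refs.~\cite{BDM,HLVG}.) Equation~(\ref{secular}) then reads $\lambda^2=L\lambda+(d-1)(q+1)(q+2)$, with $L=(d-2)(q+1)+r-1$. The optimal fidelity is therefore
\begin{equation}\label{Fopt}
F_{opt}(d,M)=\frac1d+\frac{\lambda}{dM},\qquad \lambda=\frac{L+\sqrt{L^2+4(d-1)(q+1)(q+2)}}2 .
\end{equation}

The space $\mathcal V$ has an orthonormal basis labeled by the $r$-element subsets $T\subset\{0,\dots,d-1\}$. With $m^T_j=q+1$ for $j\in T$ and $m^T_j=q$ otherwise, it is
\begin{equation}
|\Psi_T\rangle=\frac1{\sqrt{d+\delta r}}\Big(\sqrt{1+\delta}\sum_{j\in T}|j\rangle|m^T+e_j\rangle+\sum_{j\notin T}|j\rangle|m^T+e_j\rangle\Big),\qquad
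\delta=\frac{\lambda^2-(q+1)(q+2)}{(q+1)(\lambda+q+2)^2}.
\end{equation}
For $r=0$ the number $\delta$ plays no role, and we set it to zero. For $r\ge1$ we have $L\ge0$, so $0\le\delta<1/(q+1)$, with $\delta=0$ only for $d=2$. For $M=2$ this proves the eigenspace conjecture of Ref.~\cite{Durt}, and $|\Psi_{\{0\}}\rangle$ is the state (\ref{WYstate}).

The optimal channels are thus all the normalized superpositions $|\Psi_c\rangle=\sum_Tc_T|\Psi_T\rangle$. In Eq.~(\ref{twirl}) the random signs remove the terms with $T\ne T'$, and the shifts permute the sets $T$. So $J$ is a mixture of the $|\Psi_T\rangle$, and the resulting map is phase covariant and symmetric in the receivers. Every receiver obtains $F_{opt}$ for every $\theta$. When $\mu\le1$ the signs $V$ can be omitted, because the sums $\sum_{j\in T}j$ are distinct modulo $d$ and the average over $k$ has the same effect.

The channels $|\Psi_c\rangle$ differ in their entanglement. Regard $c=\sum_Tc_T|T\rangle$ as a state of $d$ fictitious qubits, of which those in $T$ are excited. Let $\sigma_j^\pm$ be their raising and lowering operators, $\hat n_j=\sigma^+_j\sigma^-_j$, and $n_j=\langle\hat n_j\rangle$. For $j\ne k$, the equality $m^T+e_j=m^{T'}+e_k$ means that $T'$ arises from $T$ by replacing $k$ with $j$. Alice's reduced state is therefore
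\begin{equation}\label{G}
\rho_c=\frac G{d+\delta r},\qquad G=I+\delta\,\diag(n_j)+C,\qquad C_{jk}=\langle\sigma_j^+\sigma_k^-\rangle\ \ (j\ne k),\qquad C_{jj}=0 .
\end{equation}

Consider first maximally entangled channels. We claim that
\begin{equation}\label{econ}
\mathcal V\text{ contains a maximally entangled state}\iff d=2\ \text{ or }\ M\not\equiv0,2\pmod d .
\end{equation}
For $r=0$ or $d=2$, any $|\Psi_T\rangle$ will do. Otherwise we need $C=0$ and $n_j=r/d$. By complementing the sets $T$ we may assume $r\le d/2$.

For $r=1$, the condition $C=0$ leaves a single nonzero $c_T$, and then the $n_j$ are unequal. For $r=2$, divide the letters into blocks of size two and, if $d$ is odd, one block $\mathbb Z_5$. On a block of size two take the single pair. On $\mathbb Z_5$ take $c_{\{j,j+1\}}\propto\omega$ and $c_{\{j,j+2\}}\propto\omega^2$ with $\omega=e^{2\pi i/3}$, so that $C_{jk}\propto1+\omega+\omega^2=0$. Superposing the blocks with probabilities proportional to their sizes gives the required state. For $r\ge3$, superpose equally a set and its complement if $d=2r$, or the $d$ cyclic shifts of $\{0,1,\dots,r-2,r\}$ if $d>2r$. The $n_j$ are equal, and two of these sets share at most $r-2$ elements, so $C=0$. This proves the claim.

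A maximally entangled vector is the Choi vector of an isometry. Hence Eq.~(\ref{econ}) also decides when a local economical cloner can have mean fidelity $F_{opt}$. Conjugation by the random signs makes such a cloner phase covariant, and thus random-economical in the sense of Ref.~\cite{BDM}. The smallest case beyond Refs.~\cite{BDM,NG,Kay} is $d=4$, $M=3$.

We now look for the least entangled channel. Put $E_{min}=\min_cS(\rho_c)$, and consider the uniform superposition
\begin{equation}\label{uniform}
|\Psi_u\rangle=\binom dr^{-1/2}\sum_T|\Psi_T\rangle .
\end{equation}
It has $n_j=r/d$ and $C_{jk}=r(d-r)/[d(d-1)]$ for $j\ne k$. Its entanglement is
\begin{equation}\label{Eu}
E_u=-p\ln p-(1-p)\ln\frac{1-p}{d-1},\qquad p=\frac1d+\frac{r(d-r)}{d(d+\delta r)} .
\end{equation}
We shall prove the following three statements.

(A) For $M\equiv0,1,2\pmod d$ we have $E_{min}=E_u$, except possibly when $M=d\ge5$, where $E_{min}$ is given by Eq.~(\ref{Md}). For $M=2$ and every $d$, $E_u$ is strictly less than the entanglement of the state (\ref{WYstate}).

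(B) For all $d$ and $M$, $0\le E_u-E_{min}\le1/(3\sqrt e)$, which is less than $0.3$ ebit.

(C) There is an absolute constant $\mu_0$ such that $E_{min}=E_u$ whenever $\mu\ge\mu_0$. Moreover, $E_u-E_{min}=O(1/d)$ uniformly in $M$.

Before proving them, we show that $E_{min}$ is the cost of the task itself. Let Alice and the receivers share any finite-dimensional state $\Omega$ and use any LOCC protocol. Ancillas are allowed, and the receivers may even act jointly. Suppose that they teleclone $N$ independent inputs, with single-copy fidelity at least $F_{opt}-\epsilon$ on average over inputs, phases and receivers. Then the entanglement of formation obeys
\begin{equation}\label{converse}
E_F(\Omega)\ge N\,[E_{min}-\zeta(\epsilon/\Gamma)] .
\end{equation}
Here $\Gamma>0$ is the gap below the top eigenvalue of $R$, and $\zeta(\epsilon)=2x\ln d+(1+x)\ln(1+x)-x\ln x$ with $x=2\sqrt\epsilon$. The function $\zeta$ is continuous, increasing and concave, vanishes at zero, and does not depend on $N$.

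The proof is a robust form of the additivity argument for entanglement-breaking maps \cite{Shor,VDC}. With $\theta(T)=\sum_{j\in T}\theta_j$, Eq.~(\ref{G}) can be written as
\begin{equation}
G=d\int d\theta\,\Big|\sum_Tc_Te^{i\theta(T)}\Big|^2|\psi_\theta\rangle\langle\psi_\theta|+\delta\sum_T|c_T|^2\sum_{j\in T}|j\rangle\langle j| .
\end{equation}
Since $\delta\ge0$, the map $\tr_B$ restricted to $\mathcal V$ is a measurement followed by a preparation. So is its extension
\begin{equation}
\mathcal T(\varrho)=\tr_B(\Pi_{\mathcal V}\varrho\Pi_{\mathcal V})+\tr[(I-\Pi_{\mathcal V})\varrho]\,\rho_u ,
\end{equation}
where $\Pi_{\mathcal V}$ projects onto $\mathcal V$. By concavity, every output of $\mathcal T$ has entropy at least $E_{min}$.

Take any state of $N$ copies of $AB$, and let $\epsilon_t$ be the weight of the $t$th copy outside $\mathcal V$. By the gentle measurement lemma, replacing $\tr_B$ by $\mathcal T$ on the first copy moves the state of $A_1\cdots A_N$ by trace distance at most $\sqrt{\epsilon_1}+\epsilon_1/2\le2\sqrt{\epsilon_1}$. It leaves the state of $A_2\cdots A_N$ unchanged. At trace distance at most $x$, conditional entropies of a qudit differ by at most $2x\ln d+(1+x)\ln(1+x)-x\ln x$ \cite{Winter}. So the joint entropy changes by at most $\zeta(\epsilon_1)$. The new state is a mixture of product states labeled by the measurement outcome $o$. Concavity of $S(A_2\cdots A_N|A_1)$ then gives, for the original state,
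\begin{equation}
S(A_1\cdots A_N)\ge E_{min}-\zeta(\epsilon_1)+\mathbb E_o\,S(A_2\cdots A_N)_o .
\end{equation}
By induction and the concavity of $\zeta$, we get $S(A_1\cdots A_N)\ge N[E_{min}-\zeta(\bar\epsilon)]$, where $\bar\epsilon$ is the mean of the $\epsilon_t$. Applying this to every member of a pure-state decomposition gives the same bound for $E_F$.

Now let Alice feed halves of $N$ locally prepared pairs $|\Phi\rangle$ into the protocol. This creates its Choi state $J$ from $\Omega$ by LOCC, so $E_F(\Omega)\ge E_F(J)$ \cite{BDSW}. Each input averages to $I/d$, so the mean fidelity for input $t$ is $\tr(RJ_t)\le F_{opt}-\Gamma\epsilon_t$, where $J_t$ is the $t$th marginal. Thus $\bar\epsilon\le\epsilon/\Gamma$, and Eq.~(\ref{converse}) follows.

We next prove (A). For $r=0$ the space $\mathcal V$ is one dimensional and $E_{min}=E_u=\ln d$. For $r=1$ or $r=d-1$, the coefficients $c_T$ define a unit vector $v\in\mathbb C^d$, and $G$ is proportional to
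\begin{equation}
G'=I+\beta vv^\dagger-\alpha\,\diag(\pi_j),\qquad\pi_j=|v_j|^2 .
\end{equation}
Here $(\alpha,\beta)=(1-\delta,1)$ for $r=1$, and $(\alpha,\beta)=(1,1/(1+\delta))$ for $r=d-1$. For positive matrices of equal trace,
\[
\tr\,G'\ln G'-\tr\,G''\ln G''=-\int_0^\infty\ln\frac{\det(t+G')}{\det(t+G'')}\,dt ,
\]
and in our case
\begin{equation}
\det(t+G')=\prod_j(1+t-\alpha\pi_j)+\beta\sum_j\pi_j\prod_{k\ne j}(1+t-\alpha\pi_k).
\end{equation}
If $\pi_j$ and $\pi_k$ vary with fixed sum, this determinant is affine in $\pi_j\pi_k$. The entropy is therefore concave in $\pi_j\pi_k$. At a minimizer with unequal nonzero $\pi_j,\pi_k$, it has an interior minimum and so is constant, and one of the two weights can be moved to zero. Thus a minimizer of smallest support is uniform on some $k$ letters.

For such a state, with $y=\alpha/k$, we have $\tr\,G'\ln G'=\chi(y)$, where
\begin{align}
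\chi(y)&=(1+\beta-y)\ln(1+\beta-y)+\Big(\frac\alpha y-1\Big)(1-y)\ln(1-y),\\
\chi'(y)&=\frac\alpha2-\ln(1+\beta)+\sum_{n\ge1}\Big[\frac\alpha{n+2}-\frac{1-(1+\beta)^{-n}}n\Big]y^n .
\end{align}
If $\beta\ge2/3$, every coefficient of this series is negative, because $\ln(5/3)>1/2$ and $(5/3)^n>1+n/2$. The entropy then decreases strictly with $k$. Its minimum is $E_u$, at $k=d$, whereas the state (\ref{WYstate}) has $k=1$.

The condition $\beta\ge2/3$ holds for $r=1$. For $r=d-1$ it holds when $q\ge1$, and also for $M=d=3,4$, where $\delta\approx0.31$ and $0.48$. In the remaining case $M=d\ge5$ we have shown that
\begin{equation}\label{Md}
E_{min}=\ln(d-1+\beta)-\frac{\max_{1\le k\le d}\chi(1/k)}{d-1+\beta}.
\end{equation}
This proves (A). The exception cannot be dropped. As $M=d\to\infty$ we have $\beta\to1/2$, and the limit $-\frac12\ln2$ of $\chi(1/2)$ exceeds the limit $\frac32\ln\frac32-1$ of $\chi(1/d)$.

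For (B) and (C) we may assume $r\ge1$, and we need two constraints on $G$. Define
\begin{equation}
\nu=r/d,\qquad s=\nu(1-\nu),\qquad b=1+\delta\nu,\qquad \xi_j=n_j-\nu,\qquad s_j=n_j(1-n_j).
\end{equation}
Then $\sum_j\xi_j=0$, $\sum_js_j=ds-\|\xi\|^2$, $|s_j-s|\le|\xi_j|$, and $G_{jj}=b+\delta\xi_j\in[1,2]$. Norms are Euclidean for vectors and Hilbert--Schmidt for matrices. For $j\ne k$ let $p_{jk}=\langle\hat n_j(1-\hat n_k)\rangle$ and $P_{jk}=p_{jk}+p_{kj}\le1$. The Cauchy--Schwarz inequality gives $|C_{jk}|\le\sqrt{p_{jk}p_{kj}}\le P_{jk}/2$.

The first constraint is a variant of the bound on condensation of hard-core bosons \cite{TVS}. For a unit vector $v$ put $\pi_j=|v_j|^2$ and $z=\sum_j\pi_j\xi_j$. The quantity $2|v_jv_kC_{jk}|$ is at most $\pi_jp_{jk}+\pi_kp_{kj}$, and also at most $\pi_jp_{kj}+\pi_kp_{jk}$. Since $\sum_kp_{jk}=(d-r)n_j$ and $\sum_kp_{kj}=r(1-n_j)$, we get $v^\dagger Cv\le ds+\min\{(d-r)z,-rz\}$. Consequently
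\begin{equation}\label{top}
v^\dagger Gv\le b+ds-(\mu-1)|z| .
\end{equation}

For the second constraint, fix $j$. Let $Q_j$ be the matrix $C$ with its diagonal replaced by $s_j$ at position $j$ and by $P_{jk}$ at each $k\ne j$. For $w\in\mathbb C^d$ and $Y=\sigma_j^+\sum_{k\ne j}w_k\sigma_k^-$, expanding the squares gives
\begin{equation}
w^\dagger Q_jw=\big\|[Y+(1-n_j)w_j\hat n_j]c\big\|^2+\big\|[Y^\dagger+n_j\bar w_j(1-\hat n_j)]c\big\|^2 .
\end{equation}
Comparing the diagonals of $Q_j$ and $G$, we obtain
\begin{equation}\label{Q}
0\le Q_j\le G-u_je_je_j^\dagger,\qquad u_j=G_{jj}-s_j\ge3/4 .
\end{equation}

We can now prove (B). Equation~(\ref{Q}), averaged over $j$, shows that $G>0$. Tested on $G^{-1}e_j$, it gives $(G^{-1})_{jj}\le1/u_j$, and hence $[(G-u_j)^2G^{-1}]_{jj}\le s_j$. Taylor's formula reads
\begin{equation}\label{kappa}
y\ln y-y+1=\kappa(y)\frac{(y-1)^2}y,\qquad\kappa(y)=\int_0^1\frac{(1-t)y}{1-t+ty}\,dt .
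\end{equation}
The integral shows that $\kappa(1)=1/2$, that $0\le y\kappa'(y)\le1$, and that $\kappa(y)\le y/2$ for $y\ge1$. Put $\kappa_*=\kappa(4(b+ds)/3)\ge1/2$. Applying Eq.~(\ref{kappa}) to $G/u_j$ and using Eq.~(\ref{top}), we find
\begin{equation}
(G\ln G)_{jj}\le G_{jj}\ln u_j+s_j+\kappa_*s_j\le G_{jj}\ln G_{jj}+\kappa_*s_j .
\end{equation}
Also $\sum_jG_{jj}\ln G_{jj}\le db\ln b+\|\xi\|^2/2$, because $G_{jj}\ge1$. Summing over $j$ gives $\tr\,G\ln G\le db\ln b+ds\kappa_*$, that is,
\begin{equation}\label{lower}
E_{min}\ge\ln d-s\kappa_*/b .
\end{equation}

On the other hand, $d(\ln d-E_u)$ is the sum of the nonnegative terms $y\ln y-y+1$ over the eigenvalues $y$ of $d\rho_u$. Keeping only $y=dp=1+ds/b$ gives $\ln d-E_u\ge(s/b)[\kappa(y)-1/2]$. Since $\kappa_*\le\kappa(y)+\ln(4b/3)$ and $s\le1/4$,
\begin{equation}
E_u-E_{min}\le\frac{\ln(4b/3)+1/2}{4b}\le\frac1{3\sqrt e},
\end{equation}
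which is (B).

We turn to (C). For bounded $\mu$ we have $ds\le\mu$, so Eq.~(\ref{lower}) gives $E_{min}\ge\ln d-O(1/d)$. It remains to prove $E_{min}=E_u$ for large $\mu$. All implied constants below are absolute. Put
\begin{equation}
\gamma=\frac{r(d-r)}{d-1}\in[\mu/2,\mu],\qquad g=\frac\gamma d\le\frac12,\qquad a=b-g\in[1/2,2],
\end{equation}
so that $ds=\gamma-g$. Write the eigenvalues of $G$ as $a+h_i$, with $h_1\ge\dots\ge h_d$ and $\sum_ih_i=\gamma$. The state (\ref{uniform}) has $h=(\gamma,0,\dots,0)$. For any state, $\Delta=\gamma-h_1\ge0$ by Eq.~(\ref{top}). The key step is that this deficit controls the rest of the spectrum:
\begin{equation}\label{stab}
\Sigma\equiv\sum_{i\ge2}\frac{h_i^2}{22+h_i}\le[1+O(1/\gamma)]\,\Delta .
\end{equation}

To derive it, let $v$ be a top unit eigenvector of $G$. Replacing $c_T$ by $e^{i\theta(T)}c_T$ conjugates $G$ by a diagonal unitary, so we may take $v_j\ge0$. Put $\eta_j=\pi_j-1/d$, $\tau=1+1/d$, and $G_\perp=G-aI-h_1vv^\dagger$. Then
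\begin{equation}\label{C}
C=G_\perp+h_1vv^\dagger-gI-\delta\,\diag(\xi_j),\qquad |z|=O(\Delta/\gamma),
\end{equation}
where the second relation follows from Eq.~(\ref{top}).

We test $Q_j$ on $w^{(j)}=\tau e_j-v_jv$, which is a null vector in the case of the uniform state. Since $\tr\,C=0$ and $v^\dagger Cv=ds-\Delta-\delta z$,
\begin{equation}
\mathcal E\equiv\sum_jw^{(j)\dagger}Q_jw^{(j)}=-\Big(1+\frac2d\Big)(ds-\Delta-\delta z)+\sum_js_j(1-\eta_j)^2+\sum_{j\ne k}\pi_j\pi_kP_{jk}.
\end{equation}
The operator $\hat n=\sum_j\pi_j\hat n_j$ has mean $\nu+z$, so the last sum obeys
\begin{equation}\label{cut}
\sum_{j\ne k}\pi_j\pi_kP_{jk}=2\langle\hat n(1-\hat n)\rangle\le2s+2|z| .
\end{equation}
Because $\sum_j\eta_j=0$, the middle sum is at most $ds-\|\xi\|^2+2\|\xi\|\|\eta\|+\|\eta\|^2/4$. Therefore
\begin{equation}\label{energy}
\mathcal E+\tfrac12\|\xi\|^2\le[1+O(1/\gamma)]\,\Delta+3\|\eta\|^2 .
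\end{equation}

Let $Z$ be the matrix with columns $Q_jw^{(j)}$. Let $X$ have zero diagonal and $X_{jk}=v_jv_k(P_{jk}-2g)$ for $j\ne k$. Then
\begin{equation}\label{Z}
Z=C(\tau I-vv^\dagger)+\diag[s_j(1-\eta_j)+2g\pi_j]-X-2gvv^\dagger .
\end{equation}
With $\Pi=I-vv^\dagger$, Eq.~(\ref{C}) and the identity $s+2g/d=\tau g$ give
\begin{equation}
\Pi Z\Pi=\tau G_\perp+\Pi(D-X)\Pi,\qquad D=\diag[s_j-s+(2g-s_j)\eta_j-\tau\delta\xi_j],
\end{equation}
and $\|D\|\le3\|\xi\|+\|\eta\|$.

Set $\Theta=G_\perp(22I+G_\perp)^{-1}$. It satisfies $\Theta=\Pi\Theta\Pi$, $\tr\,\Theta G_\perp=\Sigma$, and $\tr\,\Theta G\Theta\le\Sigma-20\|\Theta\|^2$. Test $Q_j\ge0$ on $w^{(j)}-\Theta e_j$, use $Q_j\le G$ in the term quadratic in $\Theta$, and sum over $j$. The result is
\begin{equation}
0\le\mathcal E-2\,\mathrm{Re}\,\tr\,\Theta Z+\tr\,\Theta G\Theta\le\mathcal E-\Sigma+2\|\Theta\|\|D-X\|-20\|\Theta\|^2 .
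\end{equation}
It follows that
\begin{equation}\label{pre}
\Sigma\le\mathcal E+\tfrac1{20}\big(3\|\xi\|+\|\eta\|+\|X\|\big)^2\le\mathcal E+\tfrac12\|\xi\|^2+\|\eta\|^2+\|X\|^2 .
\end{equation}
By Eqs.~(\ref{energy}) and (\ref{pre}), Eq.~(\ref{stab}) holds for large $\gamma$ once we show
\begin{equation}\label{errors}
\|\eta\|^2+\|X\|^2=O\big((\Delta+\Sigma)/\gamma\big).
\end{equation}

Both norms are at most one, so Eq.~(\ref{errors}) is trivial for $\Delta\ge\gamma/2$. Assume then that $h_1>\gamma/2$. Equation~(\ref{Z}) gives $Z_{jj}=s_j(1-\eta_j)-(h_1-g-\delta\xi_j)\pi_j$, while the Cauchy--Schwarz inequality for $Q_j$ gives $\sum_j|Z_{jj}|^2\le\mathcal E$. Multiplying the former relation by $\eta_j$ and summing, we get
\begin{equation}
(h_1-g)\|\eta\|\le2\|\xi\|+\sqrt{\mathcal E}\le3\big(\mathcal E+\tfrac12\|\xi\|^2\big)^{1/2}.
\end{equation}
Together with Eq.~(\ref{energy}), this yields $\|\eta\|^2=O(\Delta/\gamma^2)$ for large $\gamma$.

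To bound $X$, write $P_{jk}-2g=(P_{jk}-2\,\mathrm{Re}\,C_{jk})+2\,\mathrm{Re}(C_{jk}-g)$, where the first bracket lies in $[0,2]$. By Eq.~(\ref{C}),
\begin{equation}\label{three}
\|X\|^2\le\sum_{j\ne k}\pi_j\pi_k\Big[4(P_{jk}-2\,\mathrm{Re}\,C_{jk})+16|(G_\perp)_{jk}|^2+16(h_1v_jv_k-g)^2\Big].
\end{equation}
We estimate the three terms using $G\ge(a+h_1)vv^\dagger$ and $(\sum_j\pi_jv_j)^2\ge1/d$. For the first term, these inequalities give
\begin{equation}
\sum_{j,k}\pi_j\pi_kC_{jk}\ge\frac{a+h_1}d-\sum_j\pi_j^2G_{jj}\ge s-\frac{\Delta+2|z|}d-2\|\eta\|^2 .
\end{equation}
By Eq.~(\ref{cut}), the first term therefore contributes $O(\Delta/\gamma)$. The second contributes $O(\Sigma/\gamma)$, since $\pi_j\le G_{jj}/(a+h_1)\le4/\gamma$ and $\|G_\perp\|^2\le(22+\gamma)\Sigma$. For the third, $\sum_j\pi_j^2=1/d+\|\eta\|^2$ gives
\begin{equation}
\sum_{j,k}\pi_j\pi_k(h_1v_jv_k-g)^2\le\frac{\Delta^2}{d^2}+h_1^2\|\eta\|^2\Big(\frac2d+\|\eta\|^2\Big)=O(\Delta/\gamma).
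\end{equation}
This proves Eq.~(\ref{errors}), and with it Eq.~(\ref{stab}).

Finally we pass from the spectrum to the entropy. Let $f(h)=(a+h)\ln(1+h/a)-h$. Since $\tr\,G$ is fixed, $S(\rho_c)\ge E_u$ is equivalent to $\sum_if(h_i)\le f(\gamma)$. If $\Delta=0$, Eq.~(\ref{stab}) gives equality. Otherwise let $\Lambda=[f(\gamma)-f(h_1)]/\Delta$. As $f$ is convex and $h_1>0$,
\begin{equation}
\max\{f'(h_1),\,f(\gamma)/\gamma\}\le\Lambda\le f'(\gamma),
\end{equation}
so $\Lambda=\ln\gamma+O(1)$. Consider the function
\begin{equation}
\frac{(22+h)f(h)}{h^2}=(22+h)\int_0^1\frac{1-t}{a+th}\,dt,\qquad h\ge-a .
\end{equation}
Uniformly in $a\in[1/2,2]$, it is bounded on bounded intervals and equals $f'(h)-1+o(1)$ as $h\to\infty$. For large $\gamma$ it is therefore at most $\Lambda-1/2$ on all of $[-a,h_1]$. Equation~(\ref{stab}) now gives
\begin{equation}
\sum_{i\ge2}f(h_i)\le(\Lambda-\tfrac12)[1+O(1/\gamma)]\,\Delta\le\Lambda\Delta=f(\gamma)-f(h_1)
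\end{equation}
once $\gamma$ exceeds an absolute constant. This completes the proof of (C).

Let us compare these results with the known scheme. Statement (A) covers two receivers in every dimension, and qubits and qutrits for every $M$. For $M=2$ the measurement and corrections of Ref.~\cite{WY} can be kept, and only the channel has to be changed. For qubits a cheapest channel is
\begin{equation}
|\Psi_u\rangle=\frac12\big(|000\rangle+|111\rangle\big)+\frac1{2\sqrt2}\big(|0\rangle+|1\rangle\big)\big(|01\rangle+|10\rangle\big).
\end{equation}
It has $p=3/4$ and carries $0.811$ ebit instead of $1$. The same cost holds for every even $M$, while odd $M$ needs a full ebit. (The argument of Ref.~\cite{Kay} that optimal equatorial qubit channels are maximally entangled applies to states of definite excitation number, and not to their superpositions.) For qutrits and $M=2$ the cost falls from $1.578$ to $1.455$ ebits. With many receivers the saving is unbounded. If $d\to\infty$ with $q$ fixed and $r/d\to\nu$, then $\delta\to1/(q+1)$ for $r\geq1$, and (B) gives
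\begin{equation}
\frac{E_{min}}{\ln d}\to1-\frac{\nu(1-\nu)}{1+\nu/(q+1)} ,
\end{equation}
which approaches $3/4$ for $\nu=1/2$ and large $q$.

To summarize, ancilla-free phase-covariant telecloning attains the optimal single-copy fidelity (\ref{Fopt}) in every dimension and for every number of receivers. The need for a nonmaximally entangled channel, found in Ref.~\cite{WY} for two receivers, arises in this protocol exactly for $d\ge3$ and $M\equiv0,2\pmod d$. The least entanglement with which any LOCC protocol can perform the task is $E_{min}$, and neither ancillas nor collective operations reduce it. We have evaluated it exactly for $\mu\le1$ and for $\mu\ge\mu_0$. The constant $\mu_0$ supplied by our proof is very large, and we have not optimized it. For $2\le\mu<\mu_0$ we have located $E_{min}$ only to within $\min\{0.3,O(1/d)\}$ ebit of Eq.~(\ref{Eu}), and whether equality holds there remains open.

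\end{document}
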